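\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
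\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\cbf}{\mathbf{c}}

\begin{document}

\title{Diffusive relaxation and its failure for reversible\\
reaction-diffusion systems on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the bounded solutions of a mass-action reaction-diffusion system
with detailed balance, posed on the whole space, must approach the manifold of
homogeneous chemical equilibria. For the reaction
$\cA_1\rightleftharpoons\cA_2+\cA_3$ the answer is positive in all dimensions
and for all diffusivities. Bounded nonnegative data produce uniformly bounded
solutions, every equilibrium is stable in $L^\infty$, gradients decay like
$t^{-1/2}$, and the reaction rate decays like $t^{-1}$. For general networks the
answer is negative, already on the real line. We construct a network of
bimolecular reactions, with two diffusivities and no boundary equilibrium in any
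positive stoichiometric class, which has bounded solutions that are not
quasiconvergent: a concentration pattern of fixed size reappears near the origin
at arbitrarily large times. Both results come from the cross-diffusion system
that governs the large scales. It is regular in the first case, and has a
discretely self-similar singularity in the second.
\end{abstract}

\section{Introduction}\label{sec1}

The concentrations $\cbf=(c_1,\dots,c_n)$ of chemical species that diffuse in
$\R^N$ and react reversibly according to the law of mass action satisfy
\begin{equation}\label{RDgen}
  \partial_t\cbf=D\Delta\cbf+k\,f(\cbf),\qquad
  f(\cbf)=\sum_{r}\bigl(\kappa_r^+\cbf^{\alpha_r}-\kappa_r^-\cbf^{\beta_r}\bigr)
  (\beta_r-\alpha_r).
\end{equation}
Here $D=\mathrm{diag}(d_1,\dots,d_n)$ with $d_i>0$, the multi-indices
$\alpha_r,\beta_r$ describe the two sides of the $r$-th reaction, and
$\kappa_r^\pm>0$ are its rate constants. The factor $k$ equals $1$ unless
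otherwise stated. It becomes $kR^2$ under the rescaling
$\cbf\mapsto\cbf(x_0+Rx,t_0+R^2t)$. We assume \emph{detailed balance}, which
means that all terms in the sum vanish at some positive state.

In a bounded container the Boltzmann entropy is a Lyapunov function, and it
yields exponential convergence to equilibrium under rather general assumptions
\cite{DF,DFT}. In the whole space a bounded solution usually has infinite
entropy, and only a local balance survives. The natural substitute for
convergence is then \emph{quasiconvergence}: the $\omega$-limit set, for the
topology of uniform convergence on compact sets, should consist of homogeneous
equilibria. When $N\le2$, the theory of extended dissipative systems of Gallay
and Slijep\v{c}evi\'c \cite{GS1} gives convergence to the set of equilibria
outside a set of times of density zero. The problem is to decide whether the
exceptional times can be removed. For the Allen--Cahn equation they cannot,
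because of the motion of interfaces between stable phases \cite{ER,Po}, but
\eqref{RDgen} has a convex entropy and no such phases.

The same authors solved the problem in \cite{GS2} for the reaction
$\cA\rightleftharpoons2\cB$ on the real line. They showed that the gradients are
$O(t^{-1/2}\log t)$ and that the reaction rate is $O(t^{-1/2})$, and they
conjectured the rates $t^{-1/2}$ and $t^{-1}$. Mielke and Schindler \cite{MS}
later proved convergence to self-similar mixing profiles for two-species
reactions and data of finite relative entropy. With two species the system is
cooperative, and this is no longer true for the basic dissociation reaction
$\cA_1\rightleftharpoons\cA_2+\cA_3$, which reads
\begin{equation}\label{RD3}
  u_t=d_1\Delta u-k\rho,\qquad v_t=d_2\Delta v+k\rho,\qquad
  w_t=d_3\Delta w+k\rho,\qquad \rho=u-vw.
\end{equation}
The last section of \cite{GS2} leaves three questions open for \eqref{RD3} on
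$\R$: uniform boundedness, stability of the equilibria in $L^\infty$, and
relaxation to the manifold $\cE=\{(u,v,w)\in\R_+^3\,;\,u=vw\}$. Our first result
answers all three, in any dimension.

\begin{thm}\label{main1}
Let $N\ge1$, $d_1,d_2,d_3>0$, and $M>0$. For all nonnegative data with
$\|\cbf_0\|_{L^\infty(\R^N)}\le M$, the solution $\cbf=(u,v,w)$ of \eqref{RD3}
is global and satisfies, for every integer $j\ge0$,
\begin{equation}\label{decay}
  \|\nabla^j\cbf(t)\|_{L^\infty}\le\frac{C_j}{t^{j/2}},\qquad
  \|\nabla^j\rho(t)\|_{L^\infty}\le\frac{C_j}{t^{j/2}(1+t)},\qquad t>0.
\end{equation}
Moreover, for every $\bar\cbf\in\cE$ with $|\bar\cbf|\le M$,
\begin{equation}\label{stab}
  \sup_{t\ge0}\|\cbf(t)-\bar\cbf\|_{L^\infty}\le C\,\|\cbf_0-\bar\cbf\|_{L^\infty}.
\end{equation}
The constants depend only on $N,d_1,d_2,d_3,M$, and $j$.
\end{thm}

In particular, on any ball of radius $R$ the solution is uniformly within
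$C(Rt^{-1/2}+t^{-1})$ of a point of $\cE$. The rates for $\nabla^j\cbf$ are
those of the heat equation, and no positive lower bound on the data is needed.

One might expect such a statement to hold for every system \eqref{RDgen}, once
the invasion fronts created by boundary equilibria are excluded. Our second
result shows that even quasiconvergence is false. We denote by $S$ the span of
the reaction vectors $\beta_r-\alpha_r$.

\begin{thm}\label{main2}
There exist a finite network of bimolecular reactions
$\cA_{i_1}+\cA_{i_2}\rightleftharpoons\cA_{i_3}+\cA_{i_4}$ with detailed
balance, and positive diffusivities taking only two values, such that system
\eqref{RDgen} on the real line has the following properties.
\begin{enumerate}
\item[(i)] All bounded nonnegative data give global, uniformly bounded solutions.
\item[(ii)] Every nonnegative zero of $f$ in $(0,\infty)^n+S$ is positive.
\item[(iii)] There is a compact convex set $\cK\subset(0,\infty)^n$ such that
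  the following holds. Let $\cD$ be the compact space of $1$-Lipschitz maps
  $\R\to\cK$, with the topology of locally uniform convergence. For a residual
  set of data in $\cD$, the $\omega$-limit set of the solution contains a
  function that is neither spatially homogeneous nor stationary.
\end{enumerate}
\end{thm}

Thus the exceptional times in \cite{GS1} do occur for chemical systems, and
\eqref{decay} has no analogue for general networks, whatever the rate. The
example extends to $\R^N$ by adding dummy variables.

\begin{rem}
By scaling, the bounds on $\nabla^j\cbf$ in \eqref{decay} are uniform in $k$, and
$|\rho|\le C/(1+kt)$. All limits as $k\to\infty$, which solve the
cross-diffusion system of Bothe, Pierre and Rolland \cite{BPR}, are therefore
smooth for $t>0$. By reflection, Theorem~\ref{main1} also holds in boxes with
Neumann conditions, with constants independent of the size of the box.
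\end{rem}

\begin{rem}
The network in Theorem~\ref{main2} is obtained by an approximation argument. It
has many reactions, and we have no useful bound on the number of species.
\end{rem}

At large scales the reactions are fast, so that $\cbf$ is close to equilibrium
and the conserved quantities nearly solve a quasilinear parabolic system. Both
theorems are proved by deciding whether that system can form singularities. For
\eqref{RD3} we exclude them by means of an explicit Riemann invariant, whose
exponential is a strict subsolution of a scalar equation. Convex Riemann
invariants are familiar from the theory of invariant regions \cite{CCS}, and
scalar subsolutions were used to prove regularity for other systems in
\cite{Wi,Tk}. To return to finite $k$ we use an entropy that does not degenerate
at vacuum. It plays the role of the glued entropy of \cite{BRZ}, but is also
dissipated by the reaction.

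For Theorem~\ref{main2} we first choose a singular solution and then find convex
potentials for which it solves the limiting system. This is the strategy of
\cite{SY,MoS} in the calculus of variations. Singularities for parabolic systems
were constructed in \cite{SJ} for $N\ge3$ and in \cite{Mo} for $N=2$, whereas we
need $N=1$ and a chemical structure. The latter is obtained by a perturbation
argument that borrows an algebraic device from Nash \cite{Na}. Finally, we force
solutions of \eqref{RDgen} to follow the singular profile. This uses the entropy
relative to the profile, as in \cite{MS}, and a finite-dimensional shooting
argument of the kind used in blow-up problems \cite{BK}.

The paper is organized as follows. Section~\ref{sec2} contains the uniform bound
for \eqref{RD3}, and Section~\ref{sec3} a regularity criterion that is uniform
in $k$. Theorem~\ref{main1} is proved in Section~\ref{sec4}.
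Sections~\ref{sec5} and~\ref{sec6}, which can be read independently of the
preceding ones, contain the singular profile and the proof of
Theorem~\ref{main2}. Open questions are collected in Section~\ref{sec7}.
Throughout, we write $L_i=\partial_t-d_i\Delta$, $L=\partial_t-D\Delta$, and
$\phi(s)=s\log s-s+1$. The letters $C$ and $c$ denote positive constants.

\section{Uniform bounds}\label{sec2}

System \eqref{RD3} reads $L\cbf=k\rho\gamma$ with $\gamma=(-1,1,1)$. Bounded
nonnegative data have a unique maximal mild solution on some interval $[0,T_*)$.
It is nonnegative, smooth for $t>0$, and unbounded if $T_*<\infty$.

For $z=(x,t)$ we set $Q_r(z)=B_r(x)\times(t-r^2,t)$ and
\[
  \|g\|_{(r)}^2=\frac1{|Q_r|}\int_{Q_r(z)}|g|^2,\qquad
  E(z,r)=\min_{p\in\R^3}\|\cbf-p\|_{(r)}.
\]
We omit $z$ when it is the origin or is clear from the context. A \emph{solution
in a cylinder} is always nonnegative and smooth on the closure. H\"older norms
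refer to the parabolic distance. We use the interior $L^p$, Schauder, and De
Giorgi--Nash estimates as they can be found in \cite{LSU}. In this section, all
constants depend only on $N$ and $D$. We begin with two standard facts.

\begin{lem}\label{lem:standard}
a) A solution in $Q_1$ with $k\le1$ satisfies
$\sup_{Q_{1/2}}|\cbf|\le C(1+\|\cbf\|_{(1)})^2$.

b) If $R^2<T_*$ and $z=(x_0,R^2)$, the solution of the Cauchy problem satisfies
$\|\cbf\|_{(R)}\le C\|\cbf_0\|_{L^\infty}$.
\end{lem}

\begin{proof}
a) We have $L_2v\le u$, $L_3w\le u$, and $L_1(u+v)=(d_2-d_1)\Delta v$. A local
bound on $\cbf$ in $L^p$ thus bounds $v,w$ in $L^q$ on a smaller cylinder,
whenever $1/q>1/p-1/(N+2)$. If $q<\infty$, the Calder\'on--Zygmund estimate then
bounds $u$ in $L^q$. After finitely many steps, $v$ and $w$ are bounded by
$C\|\cbf\|_{(1)}$, and we conclude using $L_1u\le vw$.

b) This is a weighted form of the duality estimate \cite{Pi}. Let $m=2u+v+w$,
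$p=2d_1u+d_2v+d_3w$, and $Y=\int_0^tp\dd s$, so that $m-m_0=\Delta Y$. Multiply
by $\chi p$, where $\chi=e^{-|x-x_0|/R}$. Since $p$ and $m$ are comparable,
Young's inequality gives
\[
  \int\chi\,pm+\frac{\D}{\D t}\int\chi|\nabla Y|^2
  \le C\int\chi\,m_0^2+\frac C{R^2}\int\chi|\nabla Y|^2 .
\]
It remains to apply Gr\"onwall's lemma on $[0,R^2]$.
\end{proof}

We have to connect the scale $\sqrt t$ in b) with the unit scale in a). The key
observation is that, at large concentrations, the pair $(v,w)$ stays close to a
fixed hyperbola, on which the dynamics is scalar.

\begin{lem}\label{lem:large}
There exist $\theta\in(0,1/8)$ and $K\ge1$ such that every solution in $Q_1$
with $k\ge1$ and $\|\cbf\|_{(1)}\ge K$ satisfies $E(\theta)\le E(1)/2$.
\end{lem}

\begin{proof}
Let $U=u+v+w+1$, $V=v+1$, $W=w+1$, so that $\rho=U-VW$. Set $E=E(1)$ and
$A=\|U\|_{(1)}\ge K$. Then $\|U-A\|_{(1)}\le CE$. Let $Z=V-W$, and define
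$V_*(Z),W_*(Z)>0$ by $V_*W_*=A$ and $V_*-W_*=Z$. Note that $0<V_*'<1$. With
$\sigma=V-V_*=W-W_*$ we have
\begin{equation}\label{sigma}
  VW-A=m\sigma,\qquad m=V+W_*=W+V_*\ge\max\bigl(V,W,\sqrt A,|\sigma|\bigr).
\end{equation}

\emph{Step 1: a reference point.} Testing the equation for $v$ against a fixed
probability density $\psi\in C_c^\infty(Q_1)$ gives
\begin{equation}\label{weakrho}
  \Bigl|\int\psi\rho\Bigr|\le CE.
\end{equation}
The $\psi$-averages of $V,W$ therefore satisfy $|V_\psi W_\psi-A|\le C(E+E^2)$.
By \eqref{sigma}, the value of $\sigma$ at $(V_\psi,W_\psi)$ obeys
$|\sigma|\max(1,|\sigma|)\le C(E+E^2)$, hence $|\sigma|\le CE$. So there are
constants $\bar V,\bar W>0$ with $\bar V\bar W=A$ and
$\|V-\bar V\|_{(1)}+\|W-\bar W\|_{(1)}\le CE$.

\emph{Step 2: $\sigma$ is small.} Let $g(s)=\sqrt A\arctan(s/\sqrt A)$ and
\[
  e_2=\int_{\bar V}^V\bigl(g(s)-g(\bar V)\bigr)\dd s,\qquad
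  e_3=\int_{\bar W}^W\bigl(g(s)-g(\bar W)\bigr)\dd s .
\]
As $0<g'\le1$, these functions are nonnegative, with integrals at most $CE^2$.
They satisfy $L_2e_2+L_3e_3\le k\rho\varphi$, where
\[
  \varphi=g(V)+g(W)-\frac\pi2\sqrt A
  =\sqrt A\,\arctan\frac{m\sigma}{\sqrt A\,(V+W)}.
\]
Since $\varphi$ vanishes at $(V_*,W_*)$, we have $|\varphi|\le2|\sigma|$. By
\eqref{sigma}, we also have
$m\sigma\varphi\ge c\,m|\sigma|\min(|\sigma|,\sqrt A)\ge c\sqrt A\,\sigma^2$. Thus
\[
  \rho\varphi=(U-A)\varphi-m\sigma\varphi\le C(U-A)^2-\frac c2\sqrt A\,\sigma^2 .
\]
Integrating against a cutoff that vanishes near the parabolic boundary, and using
$k\ge1$, we obtain
\begin{equation}\label{sigmasmall}
  \|\sigma\|_{(3/4)}\le CK^{-1/4}E.
\end{equation}

\emph{Step 3: comparison with a scalar equation.} We have
$Z_t=\Delta(\Phi(Z)+(d_2-d_3)\sigma)$, where $\Phi=d_2V_*-d_3W_*$ has derivative
between $d_2$ and $d_3$. Take $\zeta\in C_c^\infty(B_{3/4})$ equal to $1$ on
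$B_{1/2}$, and solve
\[
  \tilde Z_t=\Delta\bigl(\Phi(\tilde Z)+(1-\zeta)(d_2-d_3)\sigma\bigr)
  \quad\hbox{in }Q_{3/4},
\]
with $\tilde Z=Z$ on the parabolic boundary. Testing the difference of the two
equations with $(-\Delta_{\rm Dir})^{-1}(Z-\tilde Z)$ gives
$\|Z-\tilde Z\|_{(3/4)}\le C\|\sigma\|_{(3/4)}$. By the De Giorgi--Nash theorem,
applied in $Q_{1/2}$, the $C^\beta$ seminorm of $\tilde Z$ in $Q_{1/4}$ is at
most $CE$ for some $\beta\in(0,1)$.

It follows that, in $Q_{1/4}$, each of $v,w$ is the sum of a function with
$C^\beta$ seminorm at most $CE$ and a function with $L^2$ norm at most
$CK^{-1/4}E$. The same is true for $u+v$ in $Q_{1/8}$. To see this, subtract a
constant from $v$, extend its two parts to compactly supported functions, and
apply $(d_2-d_1)L_1^{-1}\Delta$, which is bounded on $L^2$ and for the $C^\beta$
seminorm. The result differs from $u+v$ by a caloric function in $Q_{1/4}$,
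whose mean square oscillation is at most $CE$. Altogether,
\[
  E(\theta)\le C\bigl(\theta^\beta+\theta^{-(N+2)/2}K^{-1/4}\bigr)E .
\]
We choose first $\theta$ small and then $K$ large.
\end{proof}

\begin{prop}\label{prop:bound}
If $\|\cbf_0\|_{L^\infty}\le M$, then $T_*=\infty$ and $|\cbf|\le C(1+M)^2$.
\end{prop}

\begin{proof}
Fix $z=(x,t)$ with $0<t<T_*$. Let $r_j=\theta^j\sqrt t/2$,
$a_j=\|\cbf\|_{(r_j)}$, and $E_j=E(z,r_j)$, and let $J$ be the first index with
$r_J<1$. We have $a_0\le CM$ by Lemma~\ref{lem:standard}b), and obviously
$E_j\le a_j$ and $a_{j+1}\le a_j+CE_j$. If $j<J$ and $a_j\ge K$, then
$E_{j+1}\le E_j/2$ by Lemma~\ref{lem:large}. We sum these inequalities from the
last index $j\le J$ with $a_j<K$, or from $0$ if there is none. This gives
$a_J\le C(K+a_0)$, and Lemma~\ref{lem:standard}a) bounds $|\cbf(z)|$.
\end{proof}

\section{A nondegenerate dissipative structure}\label{sec3}

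In this section and the next, we consider solutions of \eqref{RD3} with
$|\cbf|\le M$, and the constants may depend on $M$. For $\delta\in(0,1/4)$ we set
\[
  \tilde u=u+\delta(v+w)+\delta^2,\quad \tilde v=v+\delta,\quad\tilde w=w+\delta,
  \qquad h(\cbf)=\frac{\phi(\tilde u)}{1-2\delta}+\phi(\tilde v)+\phi(\tilde w).
\]
The function $h$ is smooth, with positive Hessian, on the closed octant. Moreover
\begin{equation}\label{hgamma}
  \rho=\tilde u-\tilde v\tilde w,\qquad
  \gamma\cdot\nabla h=\log(\tilde v\tilde w/\tilde u).
\end{equation}
For $\xi\in\R^3$ and $\tilde\xi=\xi_1+\delta(\xi_2+\xi_3)$, we compute
\[
  h''(\xi,D\xi)=\frac{d_1\tilde\xi^2+\delta\tilde\xi\bigl((d_2-d_1)\xi_2
  +(d_3-d_1)\xi_3\bigr)}{(1-2\delta)\tilde u}
  +\frac{d_2\xi_2^2}{\tilde v}+\frac{d_3\xi_3^2}{\tilde w}.
\]
Since $\tilde u\ge\delta\max(\tilde v,\tilde w)$, Young's inequality shows that
this form is positive definite if $\delta$ is small, depending only on $D$. We
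fix such a $\delta$.

For $\bar\cbf$ in a bounded part of $\cE$, let
$e=h(\cbf)-h(\bar\cbf)-\nabla h(\bar\cbf)\cdot(\cbf-\bar\cbf)$. This is
comparable to $|\cbf-\bar\cbf|^2$, and by \eqref{hgamma}
\begin{equation}\label{balance}
  \partial_te\le\div\mathbf f-c\bigl(|\nabla\cbf|^2+k\rho^2\bigr),\qquad
  |\mathbf f|\le C|\cbf-\bar\cbf|\,|\nabla\cbf|,
\end{equation}
where $\mathbf f=(\nabla h(\cbf)-\nabla h(\bar\cbf))\cdot D\nabla\cbf$. Given a
solution in $Q_1$ with $k\ge1$, we take $\bar\cbf=(v_\psi w_\psi,v_\psi,w_\psi)$,
with $\psi$ as in \eqref{weakrho}. That inequality gives
$\|\cbf-\bar\cbf\|_{(1)}\le CE(1)$, and \eqref{balance} implies
\begin{equation}\label{cacc}
  \sup_{-9/16<t<0}\int_{B_{3/4}}|\cbf-\bar\cbf|^2
  +\int_{Q_{3/4}}\bigl(|\nabla\cbf|^2+k\rho^2\bigr)\le CE(1)^2 .
\end{equation}

\begin{lem}\label{lem:linear}
Let $\ell=(1,-\bar w,-\bar v)$ with $\bar v,\bar w\in[0,M]$, and suppose that
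$Lq=k(\ell\cdot q+g)\gamma$ in $Q_1$. Then, uniformly in $k>0$ and
$0<\theta\le1/2$,
\begin{align}
  \min_{p\in\R^3}\|q-p\|_{(\theta)}&\le C\theta\|q\|_{(1)}
  +C\theta^{-(N+2)/2}\|g\|_{(1)},\label{lin1}\\
  \|q\|_{C^{1/2}(Q_{1/2})}&\le C\|q\|_{L^\infty(Q_1)}+C\|g\|_{C^{1/2}(Q_1)}.\label{lin2}
\end{align}
\end{lem}

\begin{proof}
Assume first that $g=0$. The matrix $H=h''(\bar v\bar w,\bar v,\bar w)$ satisfies
$H\gamma=-\ell/\tilde u$ by \eqref{hgamma}. The local energy estimate for
$H(q,q)$ therefore bounds $\nabla q$ and $\sqrt k\,\ell\cdot q$ in $L^2$ on
smaller cylinders. Iterating, we bound all space derivatives. Next,
$y=\ell\cdot q$ solves $y_t+k(1+\bar v+\bar w)y=\ell\cdot D\Delta q$. Multiplying
by $k\zeta^2y$, with $\zeta$ a cutoff, we bound $ky$ and hence $q_t$ in $L^2$.
Iterating again, all derivatives of $q$ are bounded in $Q_{1/2}$ by
$C\|q\|_{(1)}$.

In general, extend $g$ to a compactly supported function on $\R^{N+1}$ with
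comparable $L^2$ or $C^{1/2}$ norm. A particular solution is $Tg$, where $T$ is
the Fourier multiplier
\[
  T_i(\xi,\tau)=\frac{\gamma_i}{p_i}\Bigl(\frac1k+\sum_{j=1}^3\frac{|\ell_j|}{p_j}\Bigr)^{-1},
  \qquad p_j={\rm i}\tau+d_j|\xi|^2 .
\]
All terms in the parenthesis lie in one closed quadrant of the complex plane, so
their sum has modulus at least $|p_1|^{-1}$. Hence
$|\partial_\xi^a\partial_\tau^bT|\le C_{a,b}(|\xi|+|\tau|^{1/2})^{-|a|-2b}$
uniformly in $k$. Such multipliers are bounded on $L^2$ and for the parabolic
H\"older seminorms. We conclude by applying the first case to $q-Tg$.
\end{proof}

\begin{prop}\label{prop:eps}
There exists $\epsilon_0>0$ such that every solution in $Q_1$ with $k\ge1$ and
$E(1)\le\epsilon_0$ satisfies
\[
  \mathop{\rm osc}_{Q_{1/2}}\cbf\le CE(1),\qquad
  \|\cbf\|_{C^j(Q_{1/2})}+k\|\rho\|_{C^j(Q_{1/2})}\le C_j\quad(j\ge0).
\]
Neither $\epsilon_0$ nor the constants depend on $k$.
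\end{prop}

\begin{proof}
With $\bar\cbf$ as in \eqref{cacc}, the function $q=\cbf-\bar\cbf$ solves the
system of Lemma~\ref{lem:linear} with $g=-q_2q_3$. By \eqref{cacc} and the
parabolic Sobolev inequality, the norm of $q$ in $L^{2+2/N}(Q_{3/4})$ is at most
$CE(1)$. As $q$ is bounded, $\|g\|_{(3/4)}\le CE(1)^{1+1/N}$. From \eqref{lin1}
we deduce that
\[
  E(\theta)\le C\theta E(1)+C_\theta E(1)^{1+1/N}\le\theta^{1/2}E(1),
\]
if first $\theta$ and then $E(1)$ are small enough. We iterate this inequality
around each point of $Q_{3/4}$, starting from the radius $1/4$, until we reach a
radius $r$ with $1\le kr^2<\theta^{-2}$. At that scale the rescaled system
satisfies $|Lq|\le C|q|$, so the interior estimates for the heat equation control
all smaller radii. If $k<16$, these estimates apply from the start. Campanato's
criterion now gives $\|\cbf-\bar\cbf\|_{C^{1/2}(Q_{3/4})}\le CE(1)$.

By the usual freezing of coefficients, \eqref{lin2} remains true for smooth $q$,
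uniformly in $k$, if $\bar v,\bar w$ are functions bounded in $C^{1/2}$. The
difference between $\cbf$ and a translate of $\cbf$, in space or time, solves
such a system with $g=0$, where $\bar v,\bar w$ are the midpoint values. So any
uniform bound on a fractional difference quotient improves to a $C^{1/2}$ bound
on a smaller cylinder. Finitely many repetitions, as in \cite[Section~5.3]{CC},
bound the first derivatives in $C^{1/2}$. Derivatives of higher order are treated
inductively in the same way, $g$ being then a sum of products of quantities
already bounded in $C^{1/2}$. Finally, $k\rho=L_2v$.
\end{proof}

\section{Regularity of the fast reaction limit}\label{sec4}

It remains to show that the smallness condition of Proposition~\ref{prop:eps} is
always met at a scale comparable to $\sqrt t$. The quantities
\[
  m=(u+v,\;u+w),\qquad \Phi=(d_1u+d_2v,\;d_1u+d_3w)
\]
satisfy $m_t=\Delta\Phi$ for all $k$. Consider a sequence of solutions with
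$k\to\infty$. By \eqref{cacc} and the Aubin--Lions lemma, $m$ is precompact and
$\rho\to0$ in $L^2_{\rm loc}$. The map $\cbf\mapsto(m,\rho)$ is injective on
$\R_+^3$, because $\rho$ increases with $u$ when $m$ is fixed. So a subsequence
of $\cbf$ converges in $L^2$ on bounded sets. We call any function obtained in
this way a \emph{limit solution}. It satisfies
\begin{equation}\label{limit}
  u=vw,\qquad m_t=\Delta\Phi,\qquad \nabla\cbf\in L^2_{\rm loc}.
\end{equation}
The class of limit solutions is invariant under rescaling, and it is compact by a
diagonal argument. Proposition~\ref{prop:eps} bounds all derivatives of a limit
solution for which $E(1)<\epsilon_0$.

\begin{prop}\label{prop:nosing}
Every limit solution in $Q_1$ satisfies $E(r)<\epsilon_0$ for some $r\in(0,1]$.
\end{prop}

To prove this, we assume that $E(r)\ge\epsilon_0$ for all $r\in(0,1]$, and we
derive a contradiction in the next two subsections.

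\subsection{Absence of vacuum near a singular point}

We claim that $v$ and $w$ are essentially bounded away from zero in some $Q_r$.
If not, there are Lebesgue points $z_j\to0$ at which, say, $v(z_j)\to0$. Let
$r_j$ be the largest $r\le1/2$ such that $E(z_j,r)\le\epsilon_0/2$. Then
$r_j\to0$, because $E(z_j,r)\to E(0,r)$ locally uniformly in $r>0$. We rescale
$Q_{r_j}(z_j)$ to $Q_1$ and pass to the limit. This produces a limit solution in
$\R^N\times(-\infty,0)$ with $E(r)\ge\epsilon_0/2$ for all $r\ge1$. By
Proposition~\ref{prop:eps}, it is smooth on $\overline Q_{1/2}$ and $v(0)=0$.

The function $m_1=v(1+w)\ge0$ solves $\partial_tm_1=\Delta(Am_1)$, where
$A=(d_2+d_1w)/(1+w)$ lies between $d_1$ and $d_2$. The strong maximum principle
gives $m_1=0$ in $Q_{1/2}$. For any $B>0$, let $y=(\frac18-Bt-|x|^2)_+$ and
$\psi=e^{Kt}y^3$. If $K$ is large, then for $t<0$
\[
  \psi_t+A\Delta\psi\ge e^{Kt}y\,\bigl(Ky^2-(3B+6NA+24A)y+3A\bigr)\ge0.
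\]
Thus $\int m_1\psi\dd x$ is nondecreasing in time. It vanishes for $t$ close to
$0$, hence for all $t<0$. As $B$ is arbitrary, $u=v=0$ everywhere. But then $w$
is a bounded ancient solution of the heat equation, hence a constant. This
contradicts $E(1)\ge\epsilon_0/2$, and the claim is proved.

\subsection{A convex Riemann invariant}

Exchanging $v$ and $w$ if necessary, we assume that $|d_3-d_1|\le|d_2-d_1|$.

If $d_3=d_1$, then $m_2$ is caloric, hence smooth. On $\cE$ we can regard
$\Phi_1$ as a smooth function of $m$, and
$\partial\Phi_1/\partial m_1=d_1+(d_2-d_1)(1+v)/(1+v+w)$ lies between $d_1$ and
$d_2$. So $m_1$ solves a scalar uniformly parabolic equation in divergence form,
with a source that is the divergence of a bounded field. By the De Giorgi--Nash
theorem $E(r)\to0$, which is a contradiction.

Otherwise, let $\vartheta=(d_3-d_1)/(d_2-d_1)\in[-1,1]\setminus\{0\}$. For
$v,w>0$, we define $s=s(v,w)$ by
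\begin{equation}\label{sdef}
  \frac vs+\frac{1-\vartheta}{s+\vartheta}=w,\qquad s>\max(0,-\vartheta).
\end{equation}
The left-hand side decreases from $+\infty$ to $0$ with nonzero derivative, so
$s$ is well defined and smooth. We set
\[
  Z=vs^{-1/2}+ws^{1/2}+g(s),\qquad g'(s)=-\frac{1-\vartheta}{2s^{1/2}(s+\vartheta)}.
\]
By \eqref{sdef}, the partial derivative of this expression in $s$ vanishes, so
that $\D Z=s^{-1/2}(\D v+s\,\D w)$. Equation \eqref{sdef} also says that
\[
  J:=1+(s+\vartheta)v/s=\vartheta+(s+\vartheta)w>1.
\]
Using $u=vw$, we deduce
\[
  \vartheta\,\D m_1+s\,\D m_2=J(\D v+s\,\D w),\qquad
  \vartheta\,\D\Phi_1+s\,\D\Phi_2=(d_1J+d_3-d_1)(\D v+s\,\D w).
\]
In other words, the vector $\xi=(\vartheta,s)/(J\sqrt s)$ satisfies
\begin{equation}\label{riemann}
  \xi\cdot\D m=\D Z,\qquad \xi\cdot\D\Phi=\lambda\,\D Z,\qquad
  \lambda=d_1+(d_3-d_1)/J,
\end{equation}
and $\lambda$ lies between $d_1$ and $d_3$.

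Consider the quadratic form $\cQ(X)=\D\xi(X)\cdot\D\Phi(X)$ on the $(v,w)$-plane.
The kernel of $\D Z$ is spanned by $X_0=(-s,1)$. Since $\xi\cdot\D\Phi(X_0)=0$,
we have $\cQ(X_0)=\D s(X_0)\,\D\Phi_2(X_0)/(J\sqrt s)$. From \eqref{sdef} we find
\[
  \D s(X_0)=-2\Bigl(\frac v{s^2}+\frac{1-\vartheta}{(s+\vartheta)^2}\Bigr)^{-1},\qquad
  \D\Phi_2(X_0)=d_3+d_1(v-sw)=\frac{\vartheta(d_2s+d_3)}{s+\vartheta}.
\]
Hence $\cQ(X_0)$ is never zero and has the sign of $-\vartheta$. Near the origin,
$(v,w)$ stays in a compact subset of $(0,\infty)^2$. On that set, the form
$K\cQ+K^2\lambda(\D Z)^2$ is uniformly positive definite if $K$ has the sign of
$-\vartheta$ and $|K|$ is large. We put $Y=e^{KZ}$ and multiply \eqref{limit} by
$KY\xi$. The chain rule is valid because $Y$ is a smooth function of $m$, and
locally $m\in L^2H^1$, $m_t\in L^2H^{-1}$. By \eqref{riemann}, with
$X_i=\partial_i(v,w)$, we obtain in the weak sense
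\begin{equation}\label{subsol}
  Y_t-\div(\lambda\nabla Y)=-Y\sum_{i=1}^N\bigl(K\cQ(X_i)+K^2\lambda(\partial_iZ)^2\bigr)
  \le-c\,|\nabla(v,w)|^2 .
\end{equation}

We now use the weak Harnack inequality \cite{Tr}. For a nonnegative supersolution
of $y_t=\div(\lambda\nabla y)$, it bounds the integral over a compact subcylinder
by a multiple of the essential infimum over a strictly later interior
subcylinder. Let $Y^*(r)$ be the essential supremum of $Y$ on $Q_r$. It is
monotone, so it has a limit $Y^*(0)$. Given a compact cylinder
$Q'\subset\R^N\times(-\infty,0)$, choose $\Lambda$ large and $\tau$ small, and
apply the inequality to $Y^*(\Lambda r)-Y$. We get
\[
  \int_{Q'}\bigl(Y^*(\Lambda r)-Y(rx,r^2t)\bigr)\dd x\dd t
  \le C\bigl(Y^*(\Lambda r)-Y^*(\tau r)\bigr)\xrightarrow[r\to0]{}0 .
\]
Any limit of $\cbf(rx,r^2t)$ as $r\to0$ thus satisfies $Y\equiv Y^*(0)$. It is a
limit solution with values in the same compact set, so it also satisfies
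\eqref{subsol}. Therefore it does not depend on $x$, and by \eqref{limit} it is
constant. This contradicts $E(r)\ge\epsilon_0$ and proves
Proposition~\ref{prop:nosing}.\qed

\subsection{Proof of Theorem~\ref{main1}}

By Proposition~\ref{prop:bound} we may assume that $|\cbf|\le M$, after enlarging
$M$. There exist $r_0>0$ and $k_0\ge r_0^{-2}$ such that every solution in $Q_1$
with $k\ge k_0$ satisfies $E(r)\le\epsilon_0$ for some $r\in[r_0,1]$. Indeed, a
sequence of counterexamples would converge to a limit solution violating
Proposition~\ref{prop:nosing}. If $t\ge4k_0$, we apply this fact to
$Q_{\sqrt t/2}(x,t)$ and use Proposition~\ref{prop:eps} at the resulting radius,
which is comparable to $\sqrt t$. Scaling back gives \eqref{decay}. For
$t\le4k_0$, \eqref{decay} is the usual smoothing estimate for bounded solutions.

To prove \eqref{stab}, let $\eta=\|\cbf_0-\bar\cbf\|_{L^\infty}$. We may assume
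that $\eta$ is small and, by Gr\"onwall's lemma, that the observation time $T$ is
at least $4$. Multiplying \eqref{balance} by $\chi=e^{-|x-x_0|/\sqrt T}$ gives
$\frac{\D}{\D t}\int\chi e\le CT^{-1}\int\chi e$. Hence
$\|\cbf-\bar\cbf\|_{(\sqrt T/2)}\le C\eta$ around $(x_0,T)$, and the first
estimate of Proposition~\ref{prop:eps} shows that
$|\cbf(x_0,T)-\bar\cbf|\le C\eta$.\qed

\section{A self-similar focusing profile}\label{sec5}

From now on $N=1$. We say that a function $g$ on $\R^2\setminus\{0\}$ has
\emph{degree} $j$ if $g(2x,4t)=2^jg(x,t)$. Functions of degree $0$ live on the
quotient $\T$ of $\R^2\setminus\{0\}$ by this dilation, which is a compact torus.
We fix a Riemannian distance on $\T$.

The species of our network will be labeled by a family $\alpha$ and a vector
$\nu\in I=\{-\Lambda,\dots,\Lambda\}^m$ of integer charges. Given weights
$a_{\alpha\nu}>0$, total concentrations $M_\alpha>0$, and a chemical potential
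$\mu\in\R^m$, the corresponding equilibrium is
\begin{equation}\label{Udef}
  U_{\alpha\nu}=M_\alpha\,\frac{a_{\alpha\nu}\,e^{\nu\cdot\mu}}
  {\sum_{\nu'\in I}a_{\alpha\nu'}\,e^{\nu'\cdot\mu}} .
\end{equation}

\begin{prop}\label{prop:profile}
There exist integers $m,\Lambda\ge1$, finitely many families $\alpha$, positive
numbers $a_{\alpha\nu}$, $M_\alpha$, $d_\alpha$, where $d_\alpha$ takes two
values, and a map $\mu:\R^2\setminus\{0\}\to\R^m$ of degree $0$, of class $C^2$
in $x$ and $C^1$ in $t$, such that $\mu_x$ never vanishes and
\begin{equation}\label{profile}
  \sum_{\alpha,\nu}\nu\,(\partial_t-d_\alpha\partial_x^2)U_{\alpha\nu}=0 .
\end{equation}
\end{prop}

Note that $\sum_\nu\nu U_{\alpha\nu}$ is the gradient in $\mu$ of the convex
function $M_\alpha\log\sum_\nu a_{\alpha\nu}e^{\nu\cdot\mu}$. If we group the
families according to their diffusivities $\delta_1,\delta_2$, equation
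\eqref{profile} therefore takes the form
\begin{equation}\label{Feq}
  \cF(\mu,F):=\sum_{j=1}^2(\partial_t-\delta_j\partial_x^2)\nabla F_j(\mu)=0,
  \qquad F=(F_1,F_2).
\end{equation}
We first solve \eqref{Feq} with general convex potentials, and then perturb them
into potentials of the required type.

\subsection{General convex potentials}

Let $\varrho=(x^4+t^2)^{1/2}$, $a=Ct/\varrho$, and $b=-x^2/\varrho$. The
functions $a,b$ have degree $0$, and
\[
  \omega:=a_t-b_{xx}=Cx^4/\varrho^3+(x^2/\varrho)_{xx}.
\]
The last term equals $2/|t|$ when $x=0$. By compactness of $\T$, we can fix $C$
so that $\omega>0$ everywhere. The functions $-a$ and $\omega$ will be the
entropy density of the profile and its dissipation. For a smooth function $\Psi$
of degree $2$, we define two functions on $\T$ by
\[
  H[\Psi]=\Psi_{xx}-a,\qquad \hat H[\Psi]=\Psi_t-b .
\]
They satisfy $H_t-\hat H_{xx}=-\omega$, which is the balance law of a relative
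entropy.

\begin{lem}\label{lem:touch}
For every $z_0\in\T$ there is a smooth $\Psi$ of degree $2$ such that both
$H[\Psi]$ and $\hat H[\Psi]$ attain their minimum over $\T$ only at $z_0$, with
positive definite Hessian.
\end{lem}

\begin{proof}
In the local coordinates $(\xi,\tau)=z-z_0$, let
\[
  \hat H=\tfrac12\omega(z_0)\xi^2+\tau^2+B\tau\xi^2,\qquad
  H=B\xi^2+\int_0^\tau(\hat H_{\xi\xi}-\omega)\dd\tau' .
\]
Then $H=B(\xi^2+\tau^2)+\int_0^\tau(\omega(z_0)-\omega)\dd\tau'$. For large $B$,
both functions have a nondegenerate local minimum at $z_0$, equal to zero. Since
$(H+a)_t=(\hat H+b)_{xx}$, there is a function $\Psi^0$ near $z_0$ with
$\Psi^0_{xx}=H+a$ and $\Psi^0_t=\hat H+b$. We cut it off and extend it to a
function of degree $2$. Then $H[\Psi^0]$ and $\hat H[\Psi^0]$ are positive on
$\cO\setminus\{z_0\}$, for some neighborhood $\cO$ of $z_0$ in $\T$.

It suffices to find $\Psi^1$ of degree $2$ such that $\Psi^1_t$ and
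$\Psi^1_{xx}$ are nonnegative, vanish near $z_0$, and equal $1$ outside $\cO$.
Indeed, we can then take $\Psi=\Psi^0+K\Psi^1$ with $K$ large. Let
$\widetilde{\max}(p,q)$ be smooth, convex, nondecreasing in each argument, and
equal to $\max(p,q)$ for $|p-q|\ge1/2$. Let $l(\tau)$ be smooth and
nondecreasing, with $l=1$ near $0$ and $l(\tau)=\tau-1$ for $|\tau|\ge3$. The
function
\[
  \Theta(\xi,\tau)=\widetilde{\max}\bigl(\tau+\xi^2/2,\;l(\tau)\bigr)
\]
is nondecreasing in $\tau$, convex in $\xi$, and constant near the origin.
Moreover $\Theta_0=\Theta-\tau-\xi^2/2$ has compact support. For small
$\varepsilon$, we take for $\Psi^1$ the sum of $t+x^2/2$ and of the degree $2$
extension of $\varepsilon^2\Theta_0(\xi/\varepsilon,\tau/\varepsilon^2)$.
\end{proof}

\begin{lem}\label{lem:convex}
There exist $0<\delta_1<\delta_2$, a smooth embedding $\mu:\T\to\R^m$, and
uniformly convex functions $F_1,F_2$ on $\R^m$, smooth near $\Sigma=\mu(\T)$,
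such that \eqref{Feq} holds. In addition, the seven vectors
\begin{equation}\label{free}
  \mu_x,\quad\mu_t,\quad\mu_{xx},\quad\mu_{xt},\quad\mu_{tt},\quad\mu_{xxx},\quad\mu_{xxt}
\end{equation}
are linearly independent at every point.
\end{lem}

\begin{proof}
Given $z_0$, choose four functions of degree $2$ whose vectors
$(\Psi_{xxx},\Psi_{xxt},\Psi_{tx},\Psi_{tt})$ at $z_0$ form a basis of $\R^4$.
For $z'$ near $z_0$, we add to the function of Lemma~\ref{lem:touch} a small
combination of these four, depending smoothly on $z'$, so that $z'$ becomes a
critical point of both $H$ and $\hat H$. It is then their unique and
nondegenerate minimum point. This property is preserved by convex combinations,
because $H$ and $\hat H$ are affine in $\Psi$. A finite partition of unity in
$z'$ therefore yields a family
\[
  \Psi^{z'}=-\sum_{i=1}^m\mu_i(z')\Psi_i,\qquad z'\in\T,
\]
with fixed functions $\Psi_i$ and a smooth map $\mu$, such that $\Psi^{z'}$
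satisfies the conclusion of Lemma~\ref{lem:touch} at $z'$. By appending further
smooth components to $\mu$, with $\Psi_i=0$, we make the vectors \eqref{free}
independent.

Let $p=(\partial_x^2\Psi_i)_i$ and $\hat p=(\partial_t\Psi_i)_i$, so that
$p_t=\hat p_{xx}$. Let $g=\mu\cdot p+a$ and $\hat g=\mu\cdot\hat p+b$. Then
$g(z')-g(z)-p(z)\cdot(\mu(z')-\mu(z))=H[\Psi^{z'}](z)-H[\Psi^{z'}](z')$. By
compactness, it follows that
\begin{equation}\label{whitney}
  c\dist(z,z')^2\le g(z')-g(z)-p(z)\cdot\bigl(\mu(z')-\mu(z)\bigr)\le C\dist(z,z')^2 .
\end{equation}
The same holds for $(\hat g,\hat p)$. Adding \eqref{whitney} for $(z,z')$ and
$(z',z)$ gives $|\mu(z)-\mu(z')|\ge c\dist(z,z')$, so $\mu$ is an embedding. For
small $\delta>0$, the pairs
\[
  (g_1,p_1)=(g-\delta\hat g,\;p-\delta\hat p),\qquad
  (g_2,p_2)=\delta\,(\hat g-\delta g,\;\hat p-\delta p)
\]
also satisfy \eqref{whitney}. With $\delta_1=\delta$ and $\delta_2=1/\delta$, we have
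$\sum_j(\partial_t-\delta_j\partial_x^2)p_j=(1-\delta^2)(p_t-\hat p_{xx})=0$.

It remains to find convex functions with $\nabla F_j(\mu)=p_j$. For $y$ near
$\Sigma$, let $\mu(z)$ be the closest point of $\Sigma$, and set
\[
  F_j(y)=g_j(z)+p_j(z)\cdot(y-\mu(z))+K|y-\mu(z)|^2 .
\]
By \eqref{whitney} we have $\D g_j=p_j\cdot\D\mu$, hence $\nabla F_j(\mu)=p_j$.
The lower bound in \eqref{whitney} then shows that $F_j''$ is positive on the
tangent planes of $\Sigma$. For large $K$, it is positive definite along $\Sigma$.
On a sufficiently thin closed tube around $\Sigma$ we therefore have
\[
  F_j(y')\ge F_j(y)+\nabla F_j(y)\cdot(y'-y)+c|y'-y|^2 .
\]
For nearby points this follows from the bound on the Hessian, and for the other
pairs from \eqref{whitney} and continuity. The supremum of the right-hand side
over all $y$ in the tube is a uniformly convex extension of $F_j$ to $\R^m$.
\end{proof}

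\subsection{Perturbation of the potentials}

Let $\cX$ be the space of $\R^m$-valued maps of degree $0$ in the parabolic
H\"older class $C^{2+1/2}$, and $\cY$ the space of maps of degree $-2$ in the
class $C^{1/2}$. Both are Banach spaces, for norms taken on a neighborhood of a
fundamental domain. The derivative of $\cF$ in $\mu$, at the solution just
constructed, is the operator $\cL:\cX\to\cY$ given by
\[
  \cL q=(Bq)_t-(\hat Bq)_{xx},\qquad B=\sum_jF_j''(\mu),\quad\hat B=\sum_j\delta_jF_j''(\mu).
\]

\begin{lem}\label{lem:onto}
There are finitely many pairs $G^1,\dots,G^l\in C_c^\infty(\R^m)^2$ such that
$\cY$ is spanned by the range of $\cL$ and the vectors $\cF(\mu,G^i)$.
\end{lem}

\begin{proof}
The matrix $B^{-1}\hat B$ has positive eigenvalues, so $\cL$ is parabolic in the
sense of Petrovskii, with smooth coefficients. Let $(\chi_i)$ be a fine partition
of unity on $\T$. For $g\in\cY$, we solve $\cL q_i=\chi_ig$ near the support of
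$\chi_i$ as a Cauchy problem \cite[Chapter~VII]{LSU}. We then multiply $q_i$ by a
cutoff equal to $1$ near that support, and sum over $i$. This gives $q\in\cX$
with $\cL q=g+Kg$. The linear operator $K$ maps $\cY$ continuously into smooth
functions, because $q_i$ is smooth outside the support of $\chi_i$. Thus the
range of $\cL$ is closed and of finite codimension, and together with the smooth
elements it spans $\cY$. It is therefore enough to show that a functional
$\sigma\in\cY^*$ that vanishes on all $\cF(\mu,G)$ vanishes on all smooth
elements of $\cY$.

Every smooth normal field along $\Sigma$ is the gradient on $\Sigma$ of a
function in $C_c^\infty(\R^m)$. As $\delta_1\ne\delta_2$, it follows that
\begin{equation}\label{annih}
  \sigma(p_t-\hat p_{xx})=0
\end{equation}
for all smooth $p,\hat p$ of degree $0$ that are orthogonal to $\mu_x$ and
$\mu_t$. This restriction can be removed. Given arbitrary $p,\hat p$, let $\Psi$
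be the unique vector in the span of \eqref{free} such that
\begin{gather*}
  \Psi\cdot\mu_x=\Psi\cdot\mu_t=\Psi\cdot\mu_{xx}=0,\qquad
  \Psi\cdot\mu_{xt}=-\hat p\cdot\mu_x,\qquad \Psi\cdot\mu_{tt}=-\hat p\cdot\mu_t,\\
  \Psi\cdot\mu_{xxx}=p\cdot\mu_x,\qquad
  \Psi\cdot\mu_{xxt}=p\cdot\mu_t-2(\hat p\cdot\mu_x)_x .
\end{gather*}
Then $\Psi$ is smooth and of degree $2$. We use the identities
\[
  y\cdot\Psi_t=(y\cdot\Psi)_t-y_t\cdot\Psi,\qquad
  y\cdot\Psi_{xx}=(y\cdot\Psi)_{xx}-2(y_x\cdot\Psi)_x+y_{xx}\cdot\Psi,
\]
with $y=\mu_x$ and $y=\mu_t$. They show that $p-\Psi_{xx}$ and $\hat p-\Psi_t$
are normal fields. This substitution does not change $p_t-\hat p_{xx}$, so
\eqref{annih} holds in general.

Define a distribution on $\R^2\setminus\{0\}$ by
$\psi(e)=\sigma\bigl(\sum_{j\in\mathbb Z}4^je(2^jx,4^jt)\bigr)$. By \eqref{annih}
we have $\psi_t=\psi_{xx}=0$. Since $\R^2\setminus\{0\}$ is connected,
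$\psi=\psi_0+\psi_1x$ with constant vectors $\psi_0,\psi_1$. Replacing $e$ by
$4e(2x,4t)$ leaves $\psi(e)$ unchanged, but divides $\int e$ by $2$ and
$\int xe$ by $4$. Hence $\psi=0$. Every smooth element of $\cY$ is a sum of the
above form, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Let $\cB$ be the convex cone generated by the functions
$\log\sum_\nu a_\nu e^{\nu\cdot y}$, where $a_\nu>0$ and $\nu$ runs over a finite
subset of $\mathbb Q^m$. Any convex function on $\R^m$ is a locally uniform limit
of elements of $\cB$. Indeed, it is such a limit of maxima of finitely many
affine functions $l_i$ with rational slopes, and
$j^{-1}\log\sum_ie^{jl_i}\to\max_il_i$. Convolution with a fixed nonnegative
mollifier turns locally uniform convergence into $C^\infty_{\rm loc}$
convergence. The mollification of an element of $\cB$ is in turn a
$C^\infty_{\rm loc}$ limit of Riemann sums, which belong to $\cB$. Consequently,
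a convex function that is smooth near $\Sigma$ is a limit of elements of $\cB$ in
the $C^\infty$ topology of a neighborhood of $\Sigma$.

Let $F^s=F+\sum_is_iG^i$. Both components of $F^s$ are convex when $s$ lies in a
small simplex of $\R^l$ containing $0$ in its interior. The map
$\cG(\mu',s)=\cF(\mu',F^s)$ vanishes at $(\mu,0)$, and its derivative $A$ at that
point is surjective by Lemma~\ref{lem:onto}. By the theorem of Graves \cite{Gr},
there is $\kappa>0$ such that a $C^1$ map $\tilde\cG$ has a zero in the ball of
radius $r$ around $(\mu,0)$ whenever $\|\tilde\cG'-A\|\le\kappa$ on that ball and
$\|\tilde\cG(\mu,0)\|\le\kappa r$.

We approximate $F^s$ at each vertex of the simplex by a pair in $\cB\times\cB$.
The finitely many exponents involved lie in $j^{-1}I$, where
$I=\{-\Lambda,\dots,\Lambda\}^m$ and $j,\Lambda$ are positive integers. Adding
terms with tiny coefficients, we arrange that all exponents of $j^{-1}I$ occur
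inside each logarithm. Barycentric interpolation gives an affine family
$\tilde F^s\in\cB\times\cB$. The map $\tilde\cG=\cF(\mu',\tilde F^s)$ is
arbitrarily close to $\cG$ in $C^1$ on a fixed small ball, so it has a zero
$(\tilde\mu,s)$ arbitrarily close to $(\mu,0)$. In particular $\tilde\mu_x$ never
vanishes. We replace $\tilde\mu$ by $\tilde\mu/j$ and $\tilde F^s(y)$ by
$\tilde F^s(jy)$, which makes the exponents integers. Taking one family for each
logarithm, we obtain \eqref{profile}.
\end{proof}

\section{Failure of quasiconvergence}\label{sec6}

\subsection{The network}

We use the objects of Proposition~\ref{prop:profile}. The species are the pairs
$i=(\alpha,\nu)$, with diffusivity $d_i=d_\alpha$. The reactions are all
transfers of one unit of charge between two molecules,
\begin{equation}\label{network}
  (\alpha,\nu)+(\beta,\nu'+e_j)\;\rightleftharpoons\;(\alpha,\nu+e_j)+(\beta,\nu'),
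  \qquad 1\le j\le m,
\end{equation}
where all four labels lie in $I$ and trivial reactions are omitted. The net rate
of the reaction $i_1+i_2\rightleftharpoons i_3+i_4$ is
$c_{i_1}c_{i_2}/(a_{i_1}a_{i_2})-c_{i_3}c_{i_4}/(a_{i_3}a_{i_4})$. Detailed
balance holds at $c_i=a_i$, and
\[
  S^\perp=\bigl\{y\,;\,y_{\alpha\nu}=\theta_\alpha+\nu\cdot\eta
  \hbox{ for some }\theta_\alpha\in\R,\ \eta\in\R^m\bigr\}.
\]

Each total $\sum_\nu c_{\alpha\nu}$ solves a heat equation, which proves
assertion (i) of Theorem~\ref{main2}. For (ii), let $\cbf\ge0$ be a zero of $f$
in $(0,\infty)^n+S$. The conservation laws show that every family is present.
They also show that, for each $j$, some species with $\nu_j>-\Lambda$ and some
species with $\nu_j<\Lambda$ are present. Since $f(\cbf)=0$, a reaction between
species that are present cannot produce an absent one. By \eqref{network}, all
species are then present.

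Let $\cP=\{\cbf\ge0\,;\,\sum_\nu c_{\alpha\nu}=M_\alpha\hbox{ for all }\alpha\}$.
This polytope is invariant under \eqref{RDgen}. The profile $U$ takes its values
in a compact subset of $\cP\cap(0,\infty)^n$, all reactions are balanced at $U$,
and \eqref{profile} means that
\begin{equation}\label{LUS}
  LU\in S .
\end{equation}
Moreover $U(\cdot,-1)$ is not constant, because $U$ determines $\mu$. We define
$\cK=\{\cbf\in\cP\,;\,\min_ic_i\ge\frac12\inf_{i,x,t}U_i\}$.

\subsection{Dynamics near the profile}

Let $\chi(x)=1/\cosh x$, and let $\|\cdot\|$ be the norm of
$L^2_\chi=L^2(\R,\chi\dd x)$. We denote by $X$ the closed subspace of all
$r\in(L^2_\chi)^n$ with $\sum_\nu r_{\alpha\nu}=0$ for each $\alpha$.

Consider a positive solution $\cbf$ of \eqref{RDgen}, with parameter $k$ and
values in $\cP$, on a time interval $[t_1,t_2]\subset[-1,0)$. We write
$p_i=c_i/U_i$ and $\cR^2=\sum(p_{i_1}p_{i_2}-p_{i_3}p_{i_4})^2$, where the sum
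runs over the reactions.

\begin{lem}\label{lem:relent}
With a constant depending only on $t_2$ and on the network and profile,
\begin{equation}\label{relent}
  \sup_{[t_1,t_2]}\|\cbf-U\|^2+\int_{t_1}^{t_2}\bigl(\|p_x\|^2+k\|\cR\|^2\bigr)\dd t
  \le C\Bigl(\|(\cbf-U)(t_1)\|^2+\frac1k\Bigr).
\end{equation}
\end{lem}

\begin{proof}
As $p$ is bounded, $H_i=U_i\phi(p_i)$ is comparable to $(c_i-U_i)^2$. A direct
calculation gives
\[
  \sum_iL_iH_i=k\sum_if_i(\cbf)\log p_i-(p-1)\cdot LU
  -\sum_id_iU_i\frac{(\partial_xp_i)^2}{p_i}.
\]
The first term is at most $-ck\cR^2$, because each reaction is balanced at $U$.
For each reaction vector $\gamma$ we have
\begin{equation}\label{gammap}
  |\gamma\cdot(p-1)|\le\cR+C|p-1|^2 .
\end{equation}
By \eqref{LUS}, $LU$ is a combination of these vectors, with coefficients that
are bounded for $t\le t_2$. So the second term is at most
$\frac c2k\cR^2+C/k+C|p-1|^2$. We multiply by $\chi$, integrate using
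$|\chi''|\le\chi$, and apply Gr\"onwall's lemma.
\end{proof}

Let $P$ be the orthogonal projection onto $S^\perp$, and let $Uq$ denote the
componentwise product. For $r\in X$, the linearized limiting problem is
\begin{equation}\label{linlim}
  q(x,t)\in S^\perp,\qquad PL(Uq)=0\quad(-1<t<0),\qquad P(Uq)(-1)=Pr .
\end{equation}
The equation has the form $(Bq)_t=(\hat Bq)_{xx}$, where $B=PUP$ and
$\hat B=PDUP$ are symmetric and uniformly positive on $S^\perp$. Their first
derivatives, and their second derivatives in $x$, are bounded for $t\le t_2<0$.
The energy estimates obtained with the test functions $\chi q$ and
$(1+t)\chi q_t$ show that \eqref{linlim} has a unique solution in
$L^\infty L^2_\chi\cap L^2H^1_\chi$ on each interval $[-1,t_2]$, and that
$q(-1/4)$ is bounded in $H^1_\chi$ by $C\|r\|$. We define
\[
  (\Pi r)(y)=(Uq)(y/2,-1/4).
\]
The family totals of $Uq$ solve heat equations with zero data, so $\Pi$ maps $X$
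into itself. It is \emph{compact}, because $\chi(2x)/\chi(x)\to0$ at infinity.
Since $U$ has degree $0$, we have $(\Pi^lr)(y)=(Uq)(2^{-l}y,-4^{-l})$ for
$l\ge1$. Note that $\Pi r=0$ if $Pr=0$.

We call $r\in X$ \emph{admissible} if $U(\cdot,-1)+r$ is continuous, takes values
in $\cP$, and is bounded away from zero. Let $\cbf$ be the solution with
parameter $k$ and with these data at time $-1$. We set
\[
  \Pi_{k,l}(r)(y)=(\cbf-U)(2^{-l}y,-4^{-l}),
\]
which is again admissible.

\begin{lem}\label{lem:compare}
There is a constant $C_0$ such that the following holds for every $l\ge2$.
Suppose that $\eta_j\to0$, $k_j\eta_j^2\to\infty$, and $r_j/\eta_j\rightharpoonup r$
in $X$, with $r_j$ admissible. Then $r_j'=\Pi_{k_j,l}(r_j)/\eta_j$ satisfies
\[
  \limsup_{j\to\infty}\|r_j'\|\le C_0\|\Pi^{l-1}r\|,\qquad
  Pr_j'\rightharpoonup P\Pi^lr .
\]
\end{lem}

\begin{proof}
By \eqref{relent}, the functions $q_j=(p-1)/\eta_j$ are bounded in
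$L^\infty L^2_\chi\cap L^2H^1_\chi$ on $[-1,-4^{-l}]$, hence in $L^6_{\rm loc}$.
By \eqref{relent} and \eqref{gammap}, $(1-P)q_j\to0$ in $L^1_{\rm loc}$, hence in
$L^2_{\rm loc}$. Also $PL(Uq_j)=0$, so $P(Uq_j)$ is precompact in $L^2_{\rm loc}$
by the Aubin--Lions lemma, and is weakly equicontinuous in time. These two
projections determine $q_j$. It follows that $q_j$ converges in $L^2_{\rm loc}$
to the solution $q$ of \eqref{linlim}, and that
$P(Uq_j)\rightharpoonup P(Uq)$ at each time. This proves the second assertion.

For the first one, we apply \eqref{relent} to the rescaled solution
$\cbf(2^{1-l}y,4^{1-l}s)$ on $[s,-1/4]$, and average over $s\in[-1,-1/4]$. We get
\[
  \|r_j'\|^2\le C\int_{-1}^{-1/4}\|(Uq_j)(2^{1-l}\cdot,4^{1-l}s)\|^2\dd s
  +\frac{C4^l}{k_j\eta_j^2},
\]
with $C$ independent of $l$. Since $\chi(2^{l-1}x)/\chi(x)\to0$ at infinity, the
integral converges to the same expression with $q$ in place of $q_j$. The
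rescaled function $q$ solves \eqref{linlim} with data $\Pi^{l-1}r$, so the limit
is at most $C\|\Pi^{l-1}r\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

It remains to prove (iii). We show that any datum can be modified far from the
origin in such a way that the solution follows $U$ down to a fixed length scale.

\medskip\noindent\emph{Step 1: one renormalization step.} Choose
$\lambda\in(1,\sqrt2)$ such that the compact operator $\Pi$ has no eigenvalue of
modulus $\lambda$. Let $P_+$ be the spectral projection associated with the
eigenvalues of larger modulus. Its range $X_+$ is finite-dimensional, and
$P_+r=0$ if $Pr=0$. We fix $l\ge2$ so large that $\Gamma=\lambda^l$ and
$A=\Pi^l|_{X_+}$ satisfy
\[
  C_0\|\Pi^{l-1}(1-P_+)\|\le\Gamma/2,\qquad \|A^{-1}\|\le(2\Gamma)^{-1}.
\]
By density, there is a linear map $\cI:X_+\to X\cap C_c^\infty(\R\setminus\{0\})$
with $P_+\cI=1$. We fix $K\ge\|\cI\|+1$ such that
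$C_0\|\Pi^{l-1}\|+1\le K\Gamma/2$, and we set
\[
  R_j=2^{lj},\qquad k_j=R_j^2,\qquad\eta_j=\Gamma^{-j}.
\]
Then $\eta_j\to0$, $k_j\eta_j^2\to\infty$, and $R_j^{-1/2}=o(\eta_j)$.

If $j$ is large, every admissible $r$ with $\|r\|\le K\eta_j$ has an image
$r'=\Pi_{k_j,l}(r)$ such that $\|r'\|\le C_0\|\Pi^{l-1}r\|+\eta_j$ and
$\|P_+(r'-\Pi^lr)\|\le\eta_j$. Otherwise a weakly convergent subsequence would
contradict Lemma~\ref{lem:compare}, since $\Pi$ and $P_+$ are compact. In view of
the choice of $l$ and $K$, there is thus $j_0$ such that, for all $j>j_0$,
\begin{equation}\label{step}
  \|r\|\le K\eta_j,\quad\|P_+r\|\le\eta_j\quad\Longrightarrow\quad
  \|r'\|\le K\eta_{j-1},\quad\|P_+r'-AP_+r\|\le\eta_j .
\end{equation}
Let $\delta_0>0$ be the distance in $L^2_\chi$ from $U(\cdot,-1)$ to the
constants. We take $j_0$ so large that $K\eta_{j_0}<\delta_0/2$.

\medskip\noindent\emph{Step 2: shooting.} Let $\cbf_0\in\cD$ and $R>0$ be
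arbitrary, and let $J>j_0$ be large. Define $\cbf^\flat$ to be $\cbf_0$ on
$[-R,R]$, to be $U(x/R_J,-1)$ for $|x|\ge R+\mathop{\rm diam}\cK$, and to be
affine in between. The function $b=\cbf^\flat(R_J\,\cdot)-U(\cdot,-1)$ satisfies
$\|b\|=O(R_J^{-1/2})=o(\eta_J)$. For $\xi\in X_+$ with $\|\xi\|\le\eta_J$, we put
\[
  r_J=b+\cI(\xi-P_+b),\qquad \cbf_0^\xi(x)=U(x/R_J,-1)+r_J(x/R_J).
\]
If $J$ is large, then $\cbf_0^\xi$ belongs to $\cD$ and equals $\cbf_0$ on
$[-R,R]$. Moreover $P_+r_J=\xi$ and $\|r_J\|\le K\eta_J$. Let $\cbf$ be the
solution of \eqref{RDgen}, with $k=1$, issued from $\cbf_0^\xi$, and define
\[
  r_j(y)=\cbf\bigl(R_jy,\,R_J^2-R_j^2\bigr)-U(y,-1),\qquad j_0\le j\le J .
\]
By scaling, $r_{j-1}=\Pi_{k_j,l}(r_j)$. Let $e_j=P_+r_{j-1}-AP_+r_j$, and let
$\tilde e_j$ be the radial retraction of $e_j$ onto the ball of radius $\eta_j$.
These vectors depend continuously on $\xi$. We set
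\[
  \xi_j=-\sum_{i=j_0+1}^{j}A^{i-1-j}\tilde e_i,\qquad\hbox{so that}\qquad
  \|\xi_j\|\le\sum_{i\le j}(2\Gamma)^{i-1-j}\Gamma^{-i}\le\eta_j,
\]
and $\xi_{j-1}=A\xi_j+\tilde e_j$. By Brouwer's theorem, we can choose $\xi$ so
that $\xi=\xi_J$.

For that choice, we claim that $P_+r_j=\xi_j$ and $\|r_j\|\le K\eta_j$ for
$j_0\le j\le J$. This is true for $j=J$. If it holds for some $j>j_0$, then
\eqref{step} gives $\|r_{j-1}\|\le K\eta_{j-1}$ and $e_j=\tilde e_j$, hence
$P_+r_{j-1}=\xi_{j-1}$. The claim follows. Taking $j=j_0$, we find that
\begin{equation}\label{event}
  \|\cbf(R_{j_0}\,\cdot,t)-U(\cdot,-1)\|<\delta_0/2
\end{equation}
at time $t=R_J^2-R_{j_0}^2$. This time is arbitrarily large, whereas $R_{j_0}$
and $\delta_0$ do not depend on $\cbf_0$, $R$, or $J$.

\medskip\noindent\emph{Step 3: Baire's theorem.} For each integer $T$, let
$\cO_T$ be the set of data in $\cD$ whose solution satisfies \eqref{event} at
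some time $t>T$. It is open, because solutions with values in $\cP$ depend
continuously on the data in the weighted $L^2$ norm. It is dense by Step~2. So
$\bigcap_T\cO_T$ is residual in $\cD$. For data in this set, \eqref{event} holds
along a sequence of times tending to infinity. By parabolic smoothing, a
subsequence converges locally uniformly to a function $\cbf_\infty$, which is not
constant by the definition of $\delta_0$.

Finally, $\cbf_\infty$ is not stationary. Indeed, each component of a bounded
nonnegative steady state is either positive or identically zero, and a reaction
involving a vanishing component is inactive in both directions. Summing over the
positive components, we get
$\bigl(\sum_id_ia_i\phi(c_i/a_i)\bigr)_{xx}\ge\sum_id_i(\partial_xc_i)^2/c_i$.
A bounded convex function on $\R$ is constant, so the steady state is
homogeneous.\qed

\section{Conclusion and perspectives}\label{sec7}

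Detailed balance and local entropy dissipation do not by themselves determine the
long-time behavior of an extended chemical system. The outcome also depends on
the cross-diffusion system induced on the manifold of equilibria. For
$\cA_1\rightleftharpoons\cA_2+\cA_3$ that system is regular, and all solutions
relax at the rates of the heat equation. For the network \eqref{network} it
focuses, so that information stored far away in the initial data returns to the
origin, at a fixed length scale, after an arbitrarily long time.

The boundary between the two behaviors is unknown. In particular, we do not
settle the case of a single reaction with four or more species, such as
$\cA_1+\cA_2\rightleftharpoons\cA_3+\cA_4$. There are then at least three
conserved quantities, and Riemann invariants need not exist. It would also be
interesting to know how many species are needed in Theorem~\ref{main2}, and how
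large the ratio of the diffusivities must be. Finally, our non-quasiconvergent
solutions are generic in the sense of Baire for a local topology. We do not know
whether they can fill an open set for the uniform topology.

\end{document}
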